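\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{indentfirst}
\usepackage{enumitem}
\setlist[enumerate,1]{label={(\alph*)}}
\title[Toric supervarieties and decorated fans]{A short proof of the classification of toric supervarieties with one odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\B}{\mathscr{B}}
\newcommand{\J}{\mathscr{J}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

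\begin{document}

\begin{abstract}
Jankowski proved that quasinormal toric supervarieties with one odd dimension form a category equivalent to that of decorated fans. We give a short proof, in which the existence of the supertorus action is read off from the four coefficients of one formula. The same argument classifies toric supervarieties with one odd dimension, and their morphisms, in terms of ideal sheaves without any normality assumption.
\end{abstract}

\maketitle

\section{Introduction}

A normal toric variety is determined by its fan, and a toric morphism by a lattice map that respects fans. Jankowski \cite{Jan23} found a counterpart of this correspondence in supergeometry. The torus is replaced by a supertorus, and each cone is decorated with a finite set of characters. The main result (\cite{Jan23}, Theorem 1) is an equivalence between these decorated fans and quasinormal toric supervarieties with one odd dimension.

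The original proof first develops an affine theory. It constructs closures of monomial maps, obtains their actions from an auxiliary supertorus of higher odd dimension, and computes their ideals using a monomial order. The representation theory of supertori shows that all affine examples arise in this way. An affineness criterion and a localization result then allow both objects and morphisms to be glued. The sequel \cite{Jan25} allows any odd dimension and characterizes the affine objects by subrepresentations of the coordinate ring of the supertorus (see also \cite{Ahmad}, Lemma 7.9). Its equivalence of categories does not contain the earlier one, since it assumes Serre's condition $(S_2)$. This condition fails for the quasinormal toric supervariety $\Spec \kk[x,y,x\xi,y\xi]$.

Our proof has no affine stage. A supervariety with one odd dimension has structure sheaf $\O_Y \oplus \J\xi$, where $Y$ is a variety and $\J$ is a sheaf of rational functions. The multiplication $\mu$ of a supertorus pulls back rational functions by the rule
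$$\mu^*(f+g\xi) = \rho^*f + (\rho^*g)\,\eta + (\rho^*g)\,\xi + (\rho^*D_cf)\,\eta\xi,$$
where $\rho$ is the multiplication of the underlying torus and $D_c$ is an invariant vector field. If $\mu$ is to extend to an action, the four coefficients require, in order, that $Y$ be toric, that $\J$ be an ideal sheaf, that $\J$ be invariant, and that $D_c\O_Y \subseteq \J$. These conditions are also sufficient.

This comparison replaces the affine constructions, the representation theory and the gluing of superschemes. It also produces the action directly, so there is no need to integrate an action of a Harish-Chandra pair as in \cite{CF}. Apart from elementary facts about schemes and tori, the only result we quote is the classical correspondence between normal toric varieties and fans.

\subsection{Structure of paper}
Section \ref{TVSection} states the classical input. Section \ref{SuperSection} describes supervarieties with one odd dimension and gives a criterion for a morphism to extend. Section \ref{SupertoriSection} determines the supertori and their homomorphisms.

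In Section \ref{TSVSection} we apply the criterion to the multiplication and to homomorphisms. Normality enters only in Section \ref{QuasinormalSection}, where a choice of monomial generators for $\J$ gives the equivalence (Theorem \ref{MainTheorem}).

\subsection{Acknowledgements}
Theorem \ref{MainTheorem} and the notions of toric supervariety and decorated fan are due to Jankowski. So are the description by an ideal sheaf in the affine and quasinormal cases, and the passage from that sheaf to decorations (\cite{Jan23}, Sections 5 and 6). The results of Section \ref{SupertoriSection} are also known (\cite{Jan23}, Section 4). Earlier, Masuoka and Zubkov used Harish-Chandra pairs to classify all algebraic supergroups with one odd dimension, and for regular functions the rule above is a case of their coproduct formula (\cite{MZ}, Section 4). Our contribution is the global use of this rule in Section \ref{TSVSection}, together with direct proofs of the supporting statements.

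\section{Toric varieties}\label{TVSection}

We work over $\kk$, and varieties are integral and separated. Let $N$ be a lattice with dual $M$. Put $N_\RR = N \otimes \RR$ and $N_\kk = \Hom(M,\kk)$, and let $T_N = \Spec \kk[M]$ be the torus with characters $x^m$ for $m \in M$. Homomorphisms $T_N \to T_{N'}$ correspond to lattice maps $\bar\phi : N \to N'$. We use the symbol $\bar\phi$ for the homomorphism and for the scalar extensions as well, and write $\bar\phi^* : M' \to M$ for the dual map.

\begin{definition}
A \textbf{toric variety} with torus $T_N$ is a variety $Y$, not necessarily normal, with an open embedding $T_N \subseteq Y$ for which multiplication extends to an action $\rho : T_N \times Y \to Y$.
\end{definition}

\subsection{Normal toric varieties}

A fan $\Sigma$ in $N_\RR$ (always finite, with strongly convex rational polyhedral cones) defines a variety $X_\Sigma$. It is covered by the invariant open sets $U_\sigma = \Spec \kk[S_\sigma]$ for $\sigma \in \Sigma$, where $S_\sigma$ consists of the $m \in M$ that are nonnegative on $\sigma$. These satisfy $U_\sigma \cap U_\tau = U_{\sigma \cap \tau}$.

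The following is classical (\cite{CLS}, Theorem 3.1.5, Corollary 3.1.8, Theorem 3.3.4 and Proposition 1.3.15). Part (a) rests on Sumihiro's theorem \cite{Sumihiro}.

\begin{proposition}\label{ClassicalProp}
\begin{enumerate}
\item Up to isomorphisms that are the identity on $T_N$, the normal toric varieties with torus $T_N$ are exactly the $X_\Sigma$.
\item A homomorphism $\bar\phi : T_N \to T_{N'}$ extends to $X_\Sigma \to X_{\Sigma'}$ if and only if $\bar\phi$ maps each cone of $\Sigma$ into a cone of $\Sigma'$. The extension maps $U_\sigma$ into $U_{\sigma'}$ whenever $\bar\phi(\sigma) \subseteq \sigma'$.
\end{enumerate}
\end{proposition}

\subsection{Invariant ideals}

For a morphism of varieties $h : Z \to Y$ and an ideal sheaf $\J$ on $Y$, let $h^*\J$ denote the ideal sheaf generated by the pullbacks of local sections of $\J$. If $h$ is dominant, we allow $\J$ to be any sheaf of rational functions; then $h^*\J$ is the $\O_Z$-module of rational functions generated by the pullbacks.

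Let $Y$ be toric and let $p : T_N \times Y \to Y$ be the projection. An ideal sheaf $\J$ is \textbf{invariant} if $\rho^*\J \subseteq p^*\J$, that is, if the action preserves its closed subscheme. For an ideal $J \subseteq \kk[S_\sigma]$, the element
$$\rho^*\Big(\sum a_m x^m\Big) = \sum x^m \otimes a_m x^m$$
lies in $\kk[M] \otimes J$ exactly when every $a_mx^m$ lies in $J$. Thus an ideal sheaf on $X_\Sigma$ is invariant if and only if it is generated by monomials on each $U_\sigma$.

\section{Algebraic supergeometry}\label{SuperSection}

We use the language of \cite{CCF}. Superalgebras $A = A_0 \oplus A_1$ are supercommutative, and their morphisms preserve parity.

\subsection{Supervarieties}

Like \cite{Jan23}, we adopt Sherman's definition \cite{Sherman}.

\begin{definition}\label{SupervarietyDef}
A \textbf{supervariety} is an irreducible separated superscheme $X$ of finite type whose generic stalk $R = \kk(X)$ has two properties:
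\begin{enumerate}[label=(\roman*)]
\item $\O_X(U)$ injects into $R$ for every nonempty open set $U$;
\item the ideal $(R_1)$ is prime and contains every zero divisor of $R$.
\end{enumerate}
Its \textbf{underlying variety} $X_0$ is the associated reduced scheme, and $X$ is \textbf{quasinormal} when $X_0$ is normal.
\end{definition}

The generic stalk has only one prime ideal, so $R/(R_1)$ is the function field $K$ of $X_0$. The \textbf{odd dimension} of $X$ is $\dim_K (R_1)/(R_1)^2$.

A \textbf{fractional ideal} on a variety $Y$ is a nonzero coherent subsheaf $\J$ of the constant sheaf $\kk(Y)$. Given one, and an odd variable $\xi$, set
$$Y[\J] = (|Y|,\ \O_Y \oplus \J\xi).$$

\begin{lemma}\label{StructureLemma}
Each $Y[\J]$ is a supervariety with one odd dimension. Conversely, if $X$ is such a supervariety and $\xi \in \kk(X)$ is odd and nonzero, then $\O_X = \O_{X_0} \oplus \J\xi$ for a fractional ideal $\J$ on $X_0$.
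\end{lemma}

\begin{proof}
The superscheme $Y[\J]$ is of finite type because $\J$ is coherent. It is irreducible and separated because its reduction $Y$ is. Its sections embed in the generic stalk $\kk(Y)[\xi]$, which satisfies (ii).

For the converse, $R_1$ is a finitely generated module over the local ring $R_0$, whose maximal ideal is $R_1^2$. Since $R_1/R_1^3 = (R_1)/(R_1)^2$ has dimension one, Nakayama's lemma shows that $R_1$ is generated by a single odd element. Hence $R_1^2 = 0$, $R_0 = K$ and $R_1 = K\xi$. By (i), the even part of $\O_X$ is a subsheaf of $K$, so it is reduced and equals $\O_{X_0}$. The odd part is a nonzero coherent subsheaf of $K\xi$.
\end{proof}

\subsection{Extending morphisms}

\begin{lemma}\label{ExtensionLemma}
Let $X, X'$ be supervarieties and $V \subseteq X$ a nonempty open subscheme. A morphism $\phi : V \to X'$ has at most one extension to $X$. It has one if and only if
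\begin{enumerate}[label=(\roman*)]
\item its underlying morphism extends to $\phi_0 : X_0 \to X_0'$, and
\item for every open $U \subseteq X'$ and $s \in \O_{X'}(U)$, the section $\phi^*s$ extends from $V \cap \phi_0^{-1}(U)$ to $\phi_0^{-1}(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are necessary. The extension in (i) is unique because $X_0$ is integral and $X_0'$ is separated. The extensions in (ii) are unique by Definition \ref{SupervarietyDef}(i). This proves uniqueness, and shows that the extensions in (ii), when they exist, define a map of sheaves of superalgebras $\O_{X'} \to (\phi_0)_*\O_X$. Modulo nilpotents this map agrees with $\phi_0^*$ over $V$, hence everywhere. It is therefore local on stalks and defines the required morphism.
\end{proof}

\section{Algebraic supertori}\label{SupertoriSection}

\begin{definition}
A \textbf{supertorus} is a group object $T$ among affine supervarieties whose underlying group $T_0$ is a central torus.
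\end{definition}

\subsection{Supergroup structure}

For a superalgebra $A$, a point $t \in T_N(A)$ is a homomorphism $M \to A_0^\times$, written $m \mapsto t^m$. If $c \in N_\kk$ and $\varepsilon \in A_0$ has square zero, let $1 + c\varepsilon$ denote the point $m \mapsto 1 + \langle m,c\rangle\varepsilon$. The $A$-points of $\Spec \kk[M][\xi]$ are pairs in $T_N(A) \times A_1$, and we multiply them by
\begin{equation}\label{GroupLaw}
(t \mid \eta)\,(u \mid \xi) = \big(tu\,(1 + c\eta\xi) \mid \eta + \xi\big).
\end{equation}
Both bracketings of $(t \mid \alpha)(u \mid \beta)(v \mid \gamma)$ give
$$\big(tuv\,(1 + c(\alpha\beta + \alpha\gamma + \beta\gamma)) \mid \alpha+\beta+\gamma\big).$$
The identity is $(1 \mid 0)$, the inverse of $(t \mid \xi)$ is $(t^{-1} \mid -\xi)$, and the points $(t \mid 0)$ are central. So \eqref{GroupLaw} defines a supertorus, denoted $T_{N,c}$.

\begin{lemma}\label{SupertorusLemma}
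Every supertorus $T$ with one odd dimension is isomorphic to some $T_{N,c}$.
\end{lemma}

\begin{proof}
Write $T_0 = T_N$. By Lemma \ref{StructureLemma}, the even part of $\kk[T]$ is $\kk[M]$ and the odd part is a $\kk[M]$-module of rank one. Translation by $T_N$ grades both parts by $M$: a function $h$ has degree $m$ if $h(tg) = t^m h(g)$ for all $t \in T_N(A)$ and $g \in T(A)$. On the even part this is the usual grading, so $x^m$ is a unit of degree $m$. The odd part is therefore $\kk[M] \otimes W$, where $W$ is its component of degree zero, and its rank forces $W = \kk\xi$ for some $\xi$. Thus $\kk[T] = \kk[M][\xi]$, with basis $x^m, x^m\xi$ in degree $m$.

Let $\mu$ be the multiplication. If $h$ has degree $m$, centrality gives
$$h(g \cdot tg') = h(tg \cdot g') = t^m h(gg'),$$
so $\mu^*h$ has degree $m$ in each factor. In the coordinates $(t \mid \eta), (u \mid \xi)$ on $T \times T$, parity now forces
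$$\mu^*\xi = a\eta + b\xi, \qquad \mu^*x^m = t^mu^m(e_m + c_m\eta\xi)$$
for constants $a,b,e_m,c_m$. Setting either factor equal to the identity $(1 \mid 0)$ gives $a = b = e_m = 1$. Since $\mu^*$ is multiplicative, $m \mapsto c_m$ is additive, so it is an element $c \in N_\kk$. This is the law \eqref{GroupLaw}.
\end{proof}

\subsection{Morphisms}

\begin{lemma}\label{HomLemma}
The homomorphisms $T_{N,c} \to T_{N',c'}$ are exactly the maps
$$(\bar\phi,a) : (t \mid \xi) \mapsto (\bar\phi(t) \mid a\xi),$$
where $\bar\phi : N \to N'$ is a lattice map, $a \in \kk$, and $\bar\phi(c) = a^2c'$.
\end{lemma}

\begin{proof}
By parity, any morphism has the form $(t \mid \xi) \mapsto (\phi_0(t) \mid a(t)\xi)$ with $a \in \kk[M]$. If it is a homomorphism, then so is $\phi_0$, and the identity $(t \mid \xi) = (t \mid 0)(1 \mid \xi)$ gives $a(t) = a(1)$. By \eqref{GroupLaw}, a map $(\bar\phi,a)$ with $a$ constant preserves products exactly when $1 + \bar\phi(c)\eta\xi = 1 + a^2c'\eta\xi$ for all odd $\eta,\xi$.
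\end{proof}

\section{Toric supervarieties}\label{TSVSection}

\begin{definition}
A \textbf{toric supervariety} consists of a supervariety $X$, a supertorus $T$, and an open embedding $T \subseteq X$ for which multiplication extends to an action $T \times X \to X$. A \textbf{toric morphism} $X \to X'$ is a morphism extending a homomorphism $T \to T'$.
\end{definition}

\subsection{Classification}

For $c \in N_\kk$, let $D_c$ be the derivation of $\kk(T_N)$ given by $D_cx^m = \langle m,c\rangle x^m$.

\begin{proposition}\label{ObjectProp}
The toric supervarieties with supertorus $T = T_{N,c}$ are exactly the $Y[\J]$, where $Y$ is a toric variety with torus $T_N$ and $\J$ is a nonzero invariant ideal sheaf such that $D_c\O_Y \subseteq \J$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{StructureLemma} with the coordinate $\xi$ of $T$. It shows that the supervarieties containing $T$ as an open subscheme are the $X = Y[\J]$, where $T_N \subseteq Y$ is open and $\J$ is a fractional ideal with $\J|_{T_N} = \O_{T_N}$. The last condition is automatic for a nonzero invariant ideal sheaf on a toric variety, because a proper closed invariant subset misses the dense orbit. So we must decide which of these $X$ are toric.

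The product $T \times X$ has underlying variety $T_N \times Y$. Writing $\O = \O_{T_N \times Y}$, and $\eta$ for the odd coordinate of the first factor, we have
\begin{equation}\label{ProductSheaf}
\O_{T \times X} = \O \ \oplus\ \O\,\eta \ \oplus\ (p^*\J)\,\xi \ \oplus\ (p^*\J)\,\eta\xi .
\end{equation}
This is a subsheaf of its generic stalk $\kk(T_N \times Y)[\eta,\xi]$, so $T \times X$ is a supervariety, and likewise so is $T \times T \times X$. Let $\mu$ and $\rho$ be the multiplications of $T$ and $T_N$. Any extension of $\mu$ to a morphism $T \times X \to X$ is an action: the unit and associativity laws hold on $T$ and on $T \times T \times T$, hence everywhere by the uniqueness in Lemma \ref{ExtensionLemma}. The same applies to $\rho$ and $Y$.

For $f,g \in \kk(T_N)$ we have
\begin{equation}\label{KeyFormula}
\mu^*(f+g\xi) = \rho^*f + (\rho^*g)\,\eta + (\rho^*g)\,\xi + (\rho^*D_cf)\,\eta\xi .
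\end{equation}
Indeed, the right side defines a homomorphism of superalgebras by the Leibniz rule, and it agrees with $\mu^*$ on $x^m$ and $\xi$ by \eqref{GroupLaw}.

Now let $f$ and $g$ range over local sections of $\O_Y$ and $\J$, and compare \eqref{KeyFormula} with \eqref{ProductSheaf}. By Lemma \ref{ExtensionLemma}, $X$ is toric if and only if $Y$ is toric and
$$\rho^*\J \subseteq \O, \qquad \rho^*\J \subseteq p^*\J, \qquad \rho^*(D_c\O_Y) \subseteq p^*\J .$$
Suppose these hold. On $\{1\} \times Y$ both $\rho$ and $p$ are the identity, so restricting the first inclusion gives $\J \subseteq \O_Y$. The second then says that $\J$ is invariant, and restricting the third gives $D_c\O_Y \subseteq \J$. Conversely, an invariant ideal sheaf containing $D_c\O_Y$ satisfies
\[ \rho^*(D_c\O_Y) \subseteq \rho^*\J \subseteq p^*\J \subseteq \O. \qedhere \]
\end{proof}

In geometric terms, a toric supervariety with supertorus $T_{N,c}$ is a toric variety $Y$ together with an invariant closed subscheme $Z \neq Y$ contained in the zero scheme of the vector field $D_c$. This holds even when $Y$ has no cover by invariant affine open sets.

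\begin{example}
Let $Y$ be the nodal curve obtained from $\PP^1$ by identifying $0$ and $\infty$. It is toric, and the only invariant open neighborhood of the node is $Y$ itself. The vector field $x\,\frac{d}{dx}$ vanishes at $0$ and $\infty$, so it maps $\O_Y$ into the ideal sheaf $\J$ of the node. Hence $Y[\J]$ is a toric supervariety with supertorus $T_{\ZZ,1}$.
\end{example}

\subsection{Morphisms}

\begin{proposition}\label{MorphismProp}
Let $Y[\J]$ and $Y'[\J']$ be toric supervarieties with supertori $T_{N,c}$ and $T_{N',c'}$. Restriction identifies the toric morphisms $Y[\J] \to Y'[\J']$ with the homomorphisms $(\bar\phi,a)$ such that $\bar\phi$ extends to $\phi_0 : Y \to Y'$ and either $a = 0$ or $\phi_0^*\J' \subseteq \J$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{ExtensionLemma} to a homomorphism $(\bar\phi,a)$ as in Lemma \ref{HomLemma}. Condition (i) is the existence of $\phi_0$. A local section of $\O_{Y'} \oplus \J'\xi'$ has the form $f + g\xi'$ with $f$ and $g$ regular, and it pulls back to $\phi_0^*f + a(\phi_0^*g)\xi$. So condition (ii) is $a\,\phi_0^*\J' \subseteq \J$.
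\end{proof}

\section{Quasinormal toric supervarieties}\label{QuasinormalSection}

It remains to express the last two propositions in terms of monomials when $Y = X_\Sigma$. Write $b \leq_\sigma m$ when $m - b \in S_\sigma$. For $m \in S_\sigma$ and $B \subseteq S_\sigma$, we have in $\kk[S_\sigma]$
\begin{equation}\label{Membership}
x^m \in (x^b \mid b \in B) \iff b \leq_\sigma m \text{ for some } b \in B.
\end{equation}

\subsection{Decorated fans}

The next definition gives the category introduced in \cite{Jan23}, Section 6.

\begin{definition}\label{DecoratedFanDef}
A \textbf{decorated fan} $(N,c,\Sigma,\B)$ consists of a lattice $N$, an element $c \in N_\kk$, a fan $\Sigma$ in $N_\RR$, and nonempty finite sets $\B_\sigma \subseteq S_\sigma$ such that, for all $\sigma,\tau \in \Sigma$:
\begin{enumerate}[label=(\roman*)]
\item each $m \in S_\sigma$ with $\langle m,c\rangle \neq 0$ satisfies $b \leq_\sigma m$ for some $b \in \B_\sigma$;
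\item each $b \in \B_\sigma$ satisfies $b' \leq_{\sigma \cap \tau} b$ for some $b' \in \B_\tau$;
\item distinct elements of $\B_\sigma$ are incomparable under $\leq_\sigma$.
\end{enumerate}
A \textbf{morphism} $(N,c,\Sigma,\B) \to (N',c',\Sigma',\B')$ is a lattice map $\bar\phi : N \to N'$ together with $a \in \kk$ such that:
\begin{enumerate}
\item $\bar\phi(c) = a^2c'$;
\item $\bar\phi$ maps each cone of $\Sigma$ into a cone of $\Sigma'$;
\item if $a \neq 0$, $\bar\phi(\sigma) \subseteq \sigma'$ and $b' \in \B'_{\sigma'}$, then $b \leq_\sigma \bar\phi^*(b')$ for some $b \in \B_\sigma$.
\end{enumerate}
One composes morphisms by composing the lattice maps and multiplying the scalars.
\end{definition}

\begin{lemma}\label{DecorationLemma}
A decorated fan $(N,c,\Sigma,\B)$ determines an ideal sheaf $\J_\B$ on $X_\Sigma$, generated on $U_\sigma$ by the $x^b$ with $b \in \B_\sigma$. For fixed $(N,c,\Sigma)$, the sheaves so obtained are exactly the nonzero invariant ideal sheaves that contain $D_c\O_{X_\Sigma}$.
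\end{lemma}

\begin{proof}
By \eqref{Membership}, condition (ii) for $(\sigma,\tau)$ and $(\tau,\sigma)$ says that $\B_\sigma$ and $\B_\tau$ generate the same ideal on $U_\sigma \cap U_\tau = U_{\sigma \cap \tau}$. So (ii) is equivalent to the existence of $\J_\B$. This sheaf is nonzero, and it is invariant because its generators are monomials. Since $D_cx^m = \langle m,c\rangle x^m$, condition (i) says that $D_c\,\kk[S_\sigma] \subseteq \J_\B(U_\sigma)$ for all $\sigma$. By the quotient rule, this is equivalent to $D_c\O_{X_\Sigma} \subseteq \J_\B$.

Conversely, a nonzero invariant ideal sheaf containing $D_c\O_{X_\Sigma}$ is generated on each $U_\sigma$ by a nonempty finite set of monomials. Choose such a set of least size, and let $\B_\sigma$ be its set of exponents. Then (iii) holds by minimality, and (i) and (ii) hold by the equivalences just noted.
\end{proof}

\subsection{The equivalence}

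\begin{theorem}[Jankowski]\label{MainTheorem}
The assignment $(N,c,\Sigma,\B) \mapsto X_\Sigma[\J_\B] \supseteq T_{N,c}$ defines an equivalence from the category of decorated fans to the category of quasinormal toric supervarieties with one odd dimension and toric morphisms.
\end{theorem}

\begin{proof}
By Lemma \ref{SupertorusLemma}, the supertorus of any toric supervariety with one odd dimension may be identified with some $T_{N,c}$. By Propositions \ref{ObjectProp} and \ref{ClassicalProp}(a) and Lemma \ref{DecorationLemma}, the quasinormal toric supervarieties with this supertorus are, up to toric isomorphism, exactly the $X_\Sigma[\J_\B]$. So the assignment is well defined on objects and reaches every isomorphism class.

Next consider two decorated fans and a pair $(\bar\phi,a)$. Condition (a) of Definition \ref{DecoratedFanDef} says that the pair is a homomorphism of supertori, by Lemma \ref{HomLemma}. Condition (b) says that $\bar\phi$ extends to $\phi_0 : X_\Sigma \to X_{\Sigma'}$, by Proposition \ref{ClassicalProp}(b). In that case, whenever $\bar\phi(\sigma) \subseteq \sigma'$, the ideal $\phi_0^*\J_{\B'}$ is generated on $U_\sigma$ by the monomials $x^{\bar\phi^*(b')}$ with $b' \in \B'_{\sigma'}$. By \eqref{Membership}, condition (c) therefore says that $a = 0$ or $\phi_0^*\J_{\B'} \subseteq \J_\B$.

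Proposition \ref{MorphismProp} now shows that restriction to the supertorus is a bijection from toric morphisms $X_\Sigma[\J_\B] \to X_{\Sigma'}[\J_{\B'}]$ to morphisms of decorated fans. It respects identities and composition by the formula in Lemma \ref{HomLemma}. Hence the assignment is a fully faithful and essentially surjective functor.
\end{proof}

\end{document}
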